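\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{On the maximal size of sumsets in a random set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ contain each element of $\{1,\dots,n\}$ independently with probability
$\delta$. We determine the largest $k$ for which $S$ contains a sumset $A+B$ with
$|A|=|B|=k$. With high probability it is $(2+o(1))\ln n/\ln(1/\delta)$, and it takes
one of two explicit consecutive values. The best previous upper bound, due to Dahia,
Marciano and Souza, had the constant $3$. The asymptotic formula holds whenever
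$n^{-o(1)}\le\delta\le 1-(\ln n)^{-2+\eps}$, and we find the corresponding threshold
for summands of different sizes. As a consequence we improve the upper bound in the
problem of Kra, Moreira, Richter and Robertson on finite sumsets in dense sets.
\end{abstract}

\section{Introduction}

Every set of natural numbers with positive upper density contains a sumset
$A+B=\{a+b:a\in A,\ b\in B\}$ with $A$ and $B$ infinite. This was conjectured by
Erd\H{o}s and proved by Moreira, Richter and Robertson \cite{MRR}. The finite version
of the problem asks how large $A$ and $B$ can be taken when the dense set lies in
$[n]=\{1,\dots,n\}$. Random sets supply the best known obstructions, but the size of
their largest sumsets has so far been known only up to a constant factor.

This paper determines that size. For a random set of fixed density $\delta$, the
largest common size of $A$ and $B$ is concentrated on two consecutive integers near
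$2\ln n/\ln(1/\delta)$. For summands of sizes $s$ and $t$, the threshold is governed
by $1/s+1/t$. In both cases the answer is the one predicted by pairs $A,B$ whose sums
are all distinct. Most of the work lies in showing that pairs with additive structure
cannot do better.

\subsection{Sumsets in Dense Sets}

Kra, Moreira, Richter and Robertson \cite[Section 4.3]{KMRR} introduced the largest
integer $\phi(\delta,n)$ such that every subset of $[n]$ with at least $\delta n$
elements contains some $A+B$ with $|A|,|B|\ge\phi(\delta,n)$. They conjectured that it
has order $\ln n$ for fixed $\delta$, and suggested random sets for the upper bound.
Hern\'andez and Hetzel \cite{HH} proved the lower bound, and Dahia, Marciano and Souza
\cite{DMS} the upper bound, in
\[
(1-o(1))\frac{\ln n}{\ln(1/\delta)}\ \le\ \phi(\delta,n)\ \le\
(3+o(1))\frac{\ln n}{\ln(1/\delta)} .
\]
The upper bound is proved with a random set, for $n^{-o(1)}\le\delta\le1-c$ with $c>0$
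fixed. For the special pairs with $|A+B|=O(|A|)$, the argument of \cite{DMS} already
gives the constant $2$. We obtain this constant for all pairs, and show that it is the
exact value for random sets. The constant for $\phi$ itself remains undetermined; it
now lies between $1$ and $2$.

\subsection{Cayley Sum Graphs}

Join $a$ to $b$ when $a+b\in S$. Sumsets in $S$ are then complete bipartite subgraphs,
or equivalently all-ones submatrices of a Hankel matrix. The case $A=B$ corresponds to
cliques in a random Cayley sum graph and has been studied in depth. On cyclic groups of
prime order, Green \cite{Green} found the order of the clique number at density $1/2$,
and Green and Morris \cite{GM} found the leading constant. Densities tending to one were
treated by Campos, Dahia and Marciano \cite{CDM}, Nenadov \cite{Nen}, and Alon and Pham
\cite{AP}. For Cayley graphs defined by differences, Li \cite{Li} recently obtained the
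sharp constant for cliques and independent sets in abelian groups of small rank,
together with bounds for pairs of sets that are sharp up to a constant factor.

\subsection{Connections with Freiman's Lemma}

Since \cite{Green}, sumsets have been counted by their Freiman dimension. A sumset with
$D$ degrees of freedom can be placed in $[n]$ in about $n^D$ ways, so one needs it to be
large in terms of $D$. For $|A|=s$ and $|B|=t$ the inequality that we use is
\begin{equation}\label{basic}
D+1\ \le\ |A+B|\Big(\frac1s+\frac1t\Big).
\end{equation}
We prove it by a trace computation, which remains valid when a small fraction of the
pairs $(a,b)$ is discarded. This is a bipartite counterpart of the projection
inequality for difference sets in \cite[Section 2]{Li}. For two-point concentration we
also classify the pairs that come close to equality in (\ref{basic}), starting from a
theorem of Ruzsa \cite{Ruzsa}.

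\subsection{Overview}

Section \ref{BAL} states the results for summands of equal size. Section \ref{UNB}
treats general sizes and gives the consequence for $\phi$. The proofs occupy Sections
\ref{PCOV}--\ref{PMAIN}.

\section{Thresholds and Bounds for Balanced Sumsets}\label{BAL}

Throughout, $S$ contains each element of $[n]$ independently with probability
$\delta=\delta(n)\in(0,1)$, and
\[
\lambda=\ln(1/\delta),\qquad \Lambda=\ln\ln n .
\]
An event holds \emph{with high probability} if its probability tends to one as
$n\to\infty$.

\medskip\noindent
{\bf Definition:} An \emph{$s\times t$ sumset} is a set $A+B$ with $A,B\subset\Z$,
$|A|=s$ and $|B|=t$. Let $K(S)$ be the largest $k$ such that $S$ contains a $k\times k$
sumset.

\medskip
The sumsets found in our lower bounds have $A,B\subset[n]$, so the results are unchanged
if this is required in the definition.

To locate $K(S)$, consider first the pairs with $k^2$ distinct sums. The diameters of
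$A$ and $B$ must add up to less than $n$, and replacing $(A,B)$ by $(A+x,B-x)$ does not
change the sumset. Up to a factor polynomial in $k$, one therefore expects $S$ to contain
\[
\mu_k=\frac1n\,\frac{(n/2)^{2k}}{(k!)^2}\,\delta^{k^2}
\]
sumsets of this kind. Define
\[
\kappa=\kappa(n,\delta)=\frac2\lambda\,\ln\Big(\frac{e\lambda n}{4\ln n}\Big)-\frac12 .
\]
In this section we assume that
\begin{equation}\label{range}
(\ln n)^{-1/5}\ \le\ \lambda\ =\ o(\ln n),
\end{equation}
which includes every fixed $\delta$. The first result shows that $\mu_k$ crosses $1$ at
$\kappa$.

\begin{lem}\label{mu}
Assume (\ref{range}), and let $k=\kappa+u$ be an integer with $|u|\le2$. Then
$k\to\infty$, $\lambda k=(2+o(1))\ln n$, and $\mu_k=n^{-2u+o(1)}$. If $u\ge0$, then for
large $n$
\[
e^{-\lambda}\ \le\ n\delta^{k/2}\ \le\ k\,e^{\lambda/4}.
\]
\end{lem}

A pair with repeated sums is more likely to have its sumset in $S$. The next bound takes
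all pairs into account.

\begin{prop}\label{upper}
Assume (\ref{range}), and let $k=\kappa+u$ be an integer with $0\le u\le2$. Then
\[
\Prob(K(S)\ge k)\ \le\ n^{-2u+o(1)}+n^{-1/2+o(1)} .
\]
\end{prop}

Lemma \ref{mu} and Proposition \ref{upper} are proved in Section \ref{PUP}. A second
moment argument, given in Section \ref{PMAIN}, supplies the matching lower bound.

\begin{thm}\label{main}
Assume (\ref{range}) and fix $0<\eps<1/2$. With high probability,
\[
\lfloor\kappa-\eps\rfloor\ \le\ K(S)\ \le\ \lfloor\kappa+\eps\rfloor .
\]
\end{thm}

Thus $K(S)$ takes one of two consecutive values, and it equals $\lfloor\kappa\rfloor$
when $\kappa$ stays away from the integers.

Two-point concentration is classical for cliques in the binomial random graph
\cite{BE,Mat}, and was proved by Sun and Nobel \cite{SN} for square submatrices of ones
in a matrix with independent entries. In those models all candidates of a given size
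are equally likely to appear. Here a $k\times k$ sumset can have anywhere from $2k-1$ to
$k^2$ elements, and a single long progression in $S$ accounts for exponentially many
pairs $(A,B)$ at once.

\section{Thresholds and Bounds for Unbalanced Sumsets}\label{UNB}

For structured pairs we replace the union bound over sumsets by one over a smaller
family of their subsets. The following deterministic statement is used in both of our
upper bounds. It is proved in Section \ref{PCOV}.

\begin{prop}\label{cover}
For each $\beta\ge1$ there is a constant $C$ such that the following holds for large
$n$. Let $s\le t\le\min\{\beta s,(\ln n)^3\}$ and $0<\eta\le1/12$. There is a family
$\mathcal F$ of subsets of $[n]$, with sizes between $t/2$ and $st$, such that every
$s\times t$ sumset in $[n]$ contains a member of $\mathcal F$, and the number of members
of size $f$ is at most
\begin{equation}\label{count}
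n^{(1+4\eta)(1/s+1/t)f-1}\,
\exp\Big(C\Lambda^8\min\big\{\eta^{-1}f^{1/2},\ \eta^{-4}(f/t)^2\big\}\Big).
\end{equation}
\end{prop}

The power of $n$ in (\ref{count}) determines the threshold.

\begin{thm}\label{unb}
Fix $0<\eps<1$, and let $s=s(n)$ and $t=t(n)$ be positive integers.
\begin{enumerate}
\item[(a)] Suppose that $\lambda\ge(\ln n)^{-2+\eps}$ and
$(\frac1s+\frac1t)\ln n\le(1-\eps)\lambda$. Then, for large $n$, the probability that
$S$ contains an $s\times t$ sumset is at most $1/n$.
\item[(b)] Suppose that $st=n^{o(1)}$ and
$(\frac1s+\frac1t-\frac1{st})\ln n\ge(1+\eps)\lambda$. Then $S$ contains an $s\times t$
sumset with high probability.
\end{enumerate}
\end{thm}

The proof is in Section \ref{PUNB}.

\begin{cor}\label{phi}
Fix $0<\eps<1$ and suppose that $(\ln n)^{-2+\eps}\le\lambda=o(\ln n)$. Then
$K(S)=(2+o(1))\ln n/\lambda$ with high probability, and
\[
\phi(\delta,n)\ \le\ (2+o(1))\,\frac{\ln n}{\ln(1/\delta)} .
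\]
Under (\ref{range}) we have $\phi(\delta,n)\le\kappa+o(1)$.
\end{cor}

The first claim is the case $s=t$ of Theorem \ref{unb}. The bounds on $\phi$ follow from
it and from Theorem \ref{main}, because $n\delta(1-\delta)\to\infty$ and so
$\Prob(|S|\ge\delta n)\to1/2$.

\medskip\noindent
{\bf Remark:} A set of density $\delta$ without $k\times k$ sumsets gives a
$K_{k,k}$-free bipartite graph with parts of size $\Theta(n)$ and density close to
$\delta$: join an integer $a\in[1,\eps n]$ to an integer $b\in(-\eps n,n]$ when $a+b$
lies in the set. A constant below $2$ for $\phi$ would therefore improve on the random
construction in the Zarankiewicz problem. We know of no such improvement in this range.

\section{Proof of Proposition \ref{cover}}\label{PCOV}

The use of small subsets of $A$ and $B$ to describe most of a sumset comes from
\cite{CDM}. Describing the popular sums by sampling either points or characters follows
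Alon and Pham \cite{AP}, and Li \cite{Li} combines these two descriptions with dimension
bounds in the setting of differences. We give complete proofs of the versions needed
here.

\medskip\noindent
{\bf Definition:} Let $\Gamma\subset A\times B$. A real function on $\Gamma$ is
\emph{additive} if it has the form $x(a)+y(b)$. The \emph{rank} $D(\Gamma)$ is the
dimension of the space of additive functions on $\Gamma$ that depend only on $a+b$.
We write $F(\Gamma)=\{a+b:(a,b)\in\Gamma\}$.

\begin{lem}\label{trace}
Let $|A|=s$, $|B|=t$ and $0\le\gamma<1/2$. Suppose that each $a\in A$ lies in at most
$\gamma t$ pairs outside $\Gamma\subset A\times B$, and each $b\in B$ in at most
$\gamma s$. Then every additive function $\psi$ on $A\times B$ satisfies
\begin{equation}\label{norm}
\sum_{\Gamma}\psi^2\ \ge\ (1-2\gamma)\sum_{A\times B}\psi^2 .
\end{equation}
Moreover,
\[
D(\Gamma)\ \le\ \frac{|F(\Gamma)|}{1-2\gamma}\Big(\frac1s+\frac1t\Big)-1 .
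\]
\end{lem}

\begin{proof}
Write $\psi(a,b)=x(a)+y(b)$ with $\sum_a x(a)=0$. Then
$\sum_{A\times B}\psi^2=t\sum x^2+s\sum y^2$. Since $\psi^2\le2x^2+2y^2$, the pairs
outside $\Gamma$ contribute at most $2\gamma$ times this quantity. This proves
(\ref{norm}).

The orthogonal projection $\Pi$ of $\R^{A\times B}$ onto the additive functions has
entries
\[
\Pi\big((a,b),(a',b')\big)=\frac{I\{a=a'\}}t+\frac{I\{b=b'\}}s-\frac1{st}.
\]
For $z\in F(\Gamma)$, let $1_z$ be the indicator of the pairs in $\Gamma$ with sum $z$,
and let $\nu_z$ be their number. These pairs lie in distinct rows and columns, so
\[
\|\Pi1_z\|^2=\nu_z\Big(\frac1s+\frac1t-\frac{\nu_z}{st}\Big).
\]
Let $V\subset\R^\Gamma$ be the space defining $D(\Gamma)$. Take a unit vector
$\psi\in V$, extend it additively to $A\times B$, and write $\psi(z)$ for its value on
the pairs in $\Gamma$ with sum $z$. By Cauchy--Schwarz and (\ref{norm}),
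\[
\nu_z^2\,\psi(z)^2=\langle\psi,\Pi1_z\rangle^2\le\frac{\|\Pi1_z\|^2}{1-2\gamma}.
\]
If $(\psi_i)$ is an orthonormal basis of $V$, then $\sum_i\psi_i(z)^2$ is the maximum of
$\psi(z)^2$ over unit vectors of $V$. Hence
\[
D(\Gamma)=\sum_z\nu_z\sum_i\psi_i(z)^2
\le\frac1{1-2\gamma}\Big(|F(\Gamma)|\Big(\frac1s+\frac1t\Big)-\frac{|\Gamma|}{st}\Big),
\]
and $|\Gamma|\ge(1-2\gamma)st$.
\end{proof}

The case $\gamma=0$ is (\ref{basic}), with $D=D(A\times B)$. Next we discard the sums
with few representations. Given $|A|=s$, $|B|=t$ and $\gamma\ge0$, call a triple
$A'\subset A$, $B'\subset B$, $\Gamma\subset A'\times B'$ \emph{$\gamma$-complete} if
$|A'|\ge(1-\gamma)s$, $|B'|\ge(1-\gamma)t$, each $a\in A'$ lies in at most $\gamma t$
pairs of $(A'\times B')\setminus\Gamma$, and each $b\in B'$ lies in at most $\gamma s$
such pairs.

\begin{lem}\label{clean}
Let $s\le t$ and $0<\eta\le1/12$, and put $J=\lfloor2\log_2t\rfloor+1$ and
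$\theta=\eta/J$. There is an $\eta$-complete triple in which every element of
$F(\Gamma)$ has at least $\theta^2st/(2|F(\Gamma)|)$ representations in $\Gamma$.
\end{lem}

\begin{proof}
Let $m_i$ be the minimum of $|F(\Gamma)|$ over the $i\theta$-complete triples. As
$m_0\le t^2<2^J$ and $m_J\ge1$, there is an $i<J$ with $m_{i+1}\ge m_i/2$. Start from a
triple attaining $m_i$, and apply the following rules until neither applies.
\begin{enumerate}
\item If some current sum has fewer than $\theta^2st/m_i$ representations in $\Gamma$,
erase these pairs from $\Gamma$.
\item If more than $\theta t$ pairs containing some $a\in A'$ have been erased by rule
1, delete $a$ and its remaining pairs. Do the same for $b\in B'$, with $\theta s$ in
place of $\theta t$.
\end{enumerate}
Rule 1 erases at most $\theta^2st$ pairs in total. Rule 2 therefore deletes at most
$\theta s$ elements of $A'$ and $\theta t$ elements of $B'$. The final triple is
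$(i+1)\theta$-complete, so it has $|F(\Gamma)|\ge m_i/2$, and each of its sums has at
least $\theta^2st/m_i$ representations.
\end{proof}

\noindent
{\bf Proof of Proposition \ref{cover}:}
Implied constants in this proof depend only on $\beta$. Let $A+B\subset[n]$ be an
$s\times t$ sumset and take the triple from Lemma \ref{clean}. Put $F=F(\Gamma)$ and
$f=|F|$, and let $\rho\ge1$ be the least number of representations in $\Gamma$ of an
element of $F$. Then $t/2\le f\le st$ and
\begin{equation}\label{rho}
\rho\ \ge\ \theta^2st/(2f),\qquad \theta^{-1}=O(\Lambda/\eta).
\end{equation}
Lemma \ref{trace} applies to $\Gamma\subset A'\times B'$ with $\gamma=\eta/(1-\eta)$.
Since $(1-\eta)(1-2\gamma)=1-3\eta\ge(1+4\eta)^{-1}$, it gives
\begin{equation}\label{rank}
D(\Gamma)\ \le\ (1+4\eta)(1/s+1/t)f-1 .
\end{equation}
Translating $A$ and $B$ in opposite directions, we may assume that $0\in A'$. We will
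construct a set between $F$ and $A'+B'$ and count the possibilities for it.

\medskip\noindent
\emph{Step 1: a small generating set.}
Regard $\Gamma$ as a bipartite graph on the disjoint union of $A'$ and $B'$. Let $R$ be
a set of vertices that contains a fraction $x$ of $A'$ and a fraction $y$ of $B'$. Apply
(\ref{norm}) to $\psi(a,b)=I\{a\in R\}-I\{b\in R\}$, and use
$x+y-2xy\ge\frac12\min\{x+y,2-x-y\}$. The number of edges leaving $R$ is then at least
\[
(1-2\gamma)|A'||B'|(x+y-2xy)\ \ge\ \frac s4\min\{|R|,|R^c|\}.
\]
Draw $\lceil f/t\rceil$ elements of $F$ independently and uniformly. Suppose that a
vertex outside $R$ has $d$ edges to $R$. These edges have distinct sums and $d\le t$, so
one of the sums is drawn with probability at least $1-e^{-d/t}\ge d/(2t)$. Thus some
choice of $\lceil f/t\rceil$ sums joins at least $\min\{|R|,|R^c|\}/(8\beta)$ new
vertices to $R$.

Start with $R$ equal to the vertex $0\in A'$, and enlarge it repeatedly in this way. All
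vertices are reached within $L$ rounds, where $L=O(\Lambda)$ depends only on $n$ and
$\beta$. The chosen sums form a set $T=\{z_1,\dots,z_p\}\subset F$ with $p\le2Lf/t$.
Each vertex $v$ is joined to $0$ by a path of at most $L$ edges with sums in $T$. Taking
the alternating sum along this path gives
\[
v=\ell_v(z_1,\dots,z_p),
\]
where the linear form $\ell_v$ on $\R^p$ is a signed sum of at most $L$ coordinates,
repetitions allowed.

Let $H_T$ consist of the $w\in\R^p$ such that, for $(a,b)\in\Gamma$, the value
$\ell_a(w)+\ell_b(w)$ depends only on $a+b$ and equals $w_i$ when $a+b=z_i$. This
subspace contains $(z_1,\dots,z_p)$. The map sending $w$ to the function
$\ell_a(w)+\ell_b(w)$ on $\Gamma$ is injective on $H_T$, so $\dim H_T\le D(\Gamma)$.
Also, $H_T$ is cut out by at most $p$ equations, each a signed sum of at most $4L$
coordinates. For given $p$ there are thus at most $(2p+1)^{4Lp}$ possible subspaces.
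Each contains at most $n^{\dim H_T}$ points of $[n]^p$. By (\ref{rank}), the number of
possible sets $T$ for a given $f$ is at most
\begin{equation}\label{Tcount}
n^{(1+4\eta)(1/s+1/t)f-1}\exp\big(O(\Lambda^3f/t)\big).
\end{equation}
Let $P$ be the set of signed sums of at most $2L$ elements of $T$. It is determined by
$T$, it contains $A'$, $B'$ and $A'+B'$, and $|P|=\exp(O(\Lambda^2))$.

\medskip\noindent
\emph{Step 2: sampling points.}
Keep each vertex independently with probability
$\pi=\min\{1,(\ln(4t^2)/\rho)^{1/2}\}$, obtaining $X\subset A'$ and $Y\subset B'$. The
representations of a given $z\in F$ form a matching, so $z\notin X+Y$ with probability
at most $1/(4t^2)$. By a union bound and Markov's inequality, there is a choice with
$F\subset X+Y$ and
\[
|X|+|Y|\le4t\pi=O(\eta^{-1}\Lambda^{3/2}f^{1/2}),
\]
where we used (\ref{rho}). As $X,Y\subset P$, the number of possibilities for $X+Y$,
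given $T$ and $f$, is $\exp(O(\eta^{-1}\Lambda^{7/2}f^{1/2}))$.

\medskip\noindent
\emph{Step 3: sampling characters.}
At most $|P|^2\log_2(4Ln)$ primes divide a nonzero difference of two elements of $P$.
Hence there is a prime $q=\exp(O(\Lambda^2))$ modulo which the elements of $P$ are
distinct. Let $\nu(z)$ count the pairs in $A'\times B'$ with sum $z$. For $z\in P$ the
same count is obtained modulo $q$, so
\[
\nu(z)=\sum_{\xi=0}^{q-1}c_\xi\,e^{2\pi i\xi z/q},\qquad
\sum_\xi|c_\xi|\le(|A'||B'|)^{1/2}\le t,
\]
by Fourier inversion, Cauchy--Schwarz and Parseval's identity. (Here $\pi$ has its usual
meaning.) Taking real parts shows that, on $P$, the function $\nu/(2t)$ is a convex
combination of the functions $\pm\cos(2\pi\xi z/q)$, $\pm\sin(2\pi\xi z/q)$ and $0$.

Draw $M=\lceil32(t/\rho)^2\ln(4|P|)\rceil$ of these functions independently according to
their weights. By Hoeffding's inequality, for some outcome their average $\bar\nu$
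satisfies $|\bar\nu-\nu/(2t)|<\rho/(4t)$ throughout $P$. Then
\[
F\ \subset\ \{z\in P:\bar\nu(z)>\rho/(4t)\}\ \subset\ A'+B' .
\]
The middle set is determined by $T$, $q$, $\rho$ and the $M$ functions. By (\ref{rho})
we have $t/\rho=O(\eta^{-2}\Lambda^2f/t)$. Given $T$ and $f$, there are therefore
$\exp(O(\eta^{-4}\Lambda^8(f/t)^2))$ possibilities for this set.

\medskip
For each sumset use Step 2 if $\eta^{-1}f^{1/2}\le\eta^{-4}(f/t)^2$, and Step 3
otherwise. Let $\mathcal F$ consist of all the sets obtained. Since
$f/t\le\min\{f^{1/2},2(f/t)^2\}$, the bound (\ref{Tcount}) shows that the number of sets
arising from a given value of $|F|=f$ is at most (\ref{count}). A member of $\mathcal F$
of size $f$ arises from some $|F|\le f$, and (\ref{count}) is increasing in $f$. Summing
over at most $t^2$ values of $|F|$ only changes $C$. \qed

\section{Proof of Lemma \ref{mu} and Proposition \ref{upper}}\label{PUP}

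\noindent
{\bf Proof of Lemma \ref{mu}:}
Put $k_*=2\ln n/\lambda$. Then $k_*\to\infty$, $k_*\le2(\ln n)^{6/5}$, and
\begin{equation}\label{lk}
\lambda k=2\ln\frac{en}{2k_*}+\lambda\Big(u-\frac12\Big).
\end{equation}
Hence $k-k_*=O(1+\lambda^{-1}\ln k_*)$, which is both $o(k_*)$ and $o(\ln n)$. By
Stirling's formula and (\ref{lk}),
\begin{align*}
\ln\mu_k&=2k\ln\frac{en}{2k}-\lambda k^2-\ln n+O(\ln k)\\
&=2k\ln\frac{k_*}k-\lambda k\Big(u-\frac12\Big)-\ln n+O(\ln k)=(-2u+o(1))\ln n .
\end{align*}
Finally, (\ref{lk}) gives $n\delta^{k/2}=(2k_*/e)\,e^{\lambda(1-2u)/4}$, and
$1\le2k_*/e\le k$ for large $n$. \qed

\medskip
We now study near equality in (\ref{basic}). Write $\dim$ for affine dimension. We use
the following theorem of Ruzsa \cite[Theorem 1]{Ruzsa}: if $X,Y$ are finite nonempty
subsets of a real vector space with $|Y|\le|X|$ and $\dim(X+Y)=d$, then
\begin{equation}\label{ruzsa}
|X+Y|\ \ge\ |X|+\sum_{i=1}^{|Y|-1}\min\{d,|X|-i\}.
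\end{equation}

Let $|A|=|B|=k$, $m=|A+B|$ and $D=D(A\times B)$. Let $\tilde H$ be the space of pairs
$(x,y)\in\R^A\times\R^B$ for which $x(a)+y(b)$ depends only on $a+b$. It has dimension
$D+1$, and contains the pairs of constants and the pair of identity maps. Let $\hat a$
and $\hat b$ be the functionals $x(a)$ and $y(b)$ on $\tilde H$, and let $\hat A,\hat B$
be the sets of these functionals. Evaluating at the identity maps shows that every
linear relation among them also holds among the corresponding integers. In particular
$|\hat A|=|\hat B|=k$ and $|\hat A+\hat B|=m$. The sums $\hat a+\hat b$ span the
annihilator of $(1,-1)$ and take the value $1$ at $(1,0)$. Therefore
$\dim(\hat A+\hat B)=D-1$.

\begin{lem}\label{stab}
Let $r\ge1$ be an integer with $k\ge200r$, and suppose that $2m\le(D+1+r)k$. After
interchanging $A$ and $B$ if necessary, one of the following holds.
\begin{enumerate}
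\item[(a)] $m\le5rk$.
\item[(b)] $|D-k|\le3r$, and there is a set $A_1\subset A$ of size $k-62r$ such that
$\hat A_1$ is affinely independent and $v+\sigma\hat A_1\subset\hat B$ for some vector
$v$ and some sign $\sigma$.
\item[(c)] $D\ge2k-1-6r$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\alpha=\dim\hat A\ge\dim\hat B$, and put $\alpha'=D-1-\alpha$. Then
$0\le\alpha'\le\alpha\le k-1$. Partition $\hat B$ by the cosets of the linear span of
$\hat A-\hat A$. There are $q\ge\alpha'+1$ classes. Their sumsets with $\hat A$ are
disjoint and have dimension $\alpha$. Apply (\ref{ruzsa}) to each class. Since
$\min\{\alpha,k-i\}$ is non-increasing in $i$, we obtain
\[
m\ \ge\ qk+\sum_{i=1}^{k-q}\min\{\alpha,k-i\}
\ \ge\ (\alpha'+1)k+\sum_{i=\alpha'+1}^{k-1}\min\{\alpha,i\}.
\]
The last expression equals $Dk-\binom{\alpha+1}2-\binom{\alpha'+1}2$. Consequently
\[
rk\ \ge\ 2m-(D+1)k\ \ge\ \alpha(k-1-\alpha)+\alpha'(k-1-\alpha'),
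\]
and each of $\alpha,\alpha'$ is within $3r$ of $0$ or of $k-1$. If $\alpha\le3r$, then
$D\le6r+1$ and (a) holds. If $\alpha'\ge k-1-3r$, then (c) holds.

In the remaining case $\alpha\ge k-1-3r$ and $\alpha'\le3r$. Thus $|D-k|\le3r$ and
$2m\le(k+1+4r)k$. Choose an affinely independent set $Q\subset\hat A$ of size $k-3r$.
Form a graph on $\hat B$ by joining two points when their difference lies in $Q-Q$. Two
distinct translates of $Q$ share at most one point, so the number of edges is at least
\[
(k-3r)k-|Q+\hat B|\ \ge\ \binom k2-5rk .
\]
At least $k/2$ vertices therefore have at most $20r$ non-neighbours, and two of these
vertices, say $v_0$ and $v_1$, are adjacent. They have at least $k-42r$ common
neighbours. Write $v_1-v_0=c_1-c_0$ with $c_0,c_1\in Q$.

For a common neighbour $v$ we have $v-v_0=c-c'$ with distinct $c,c'\in Q$, and
$c-c'-c_1+c_0$ is also a nonzero element of $Q-Q$. By affine independence, exactly one
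of $c'=c_0$ and $c=c_1$ holds. So $v$ has one of the forms
\[
v_0-c_0+c\qquad\text{or}\qquad v_0+c_1-c',\qquad c,c'\in Q\setminus\{c_0,c_1\}.
\]
Points of different forms differ by $c+c'-c_0-c_1\notin Q-Q$, so they are not adjacent.
The product of the sizes of the two classes is thus at most $5rk$. The larger class has
at least $k/4$ points, so the smaller has at most $20r$. The larger then has at least
$k-62r$ points, which gives (b).
\end{proof}

\noindent
{\bf Proof of Proposition \ref{upper}:}
Put
\[
r=\lceil22\lambda^{-1}\ln k\rceil+1,\qquad\omega=n\delta^{k/2}.
\]
By (\ref{range}) and Lemma \ref{mu}, we have $r=o(k)$, $r\le(\ln n)^{1/5+o(1)}$ and
$r(\ln k+\lambda)=o(\ln n)$. Hence factors of the form $k^{O(r)}$ and $\omega^{\pm O(r)}$
are $n^{o(1)}$. Note also that, by (\ref{basic}) and the definition of $\mu_k$,
\begin{equation}\label{weights}
n^D\delta^m\le\frac{\omega^{D+1}}n,\qquad
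\mu_k=\frac1n\Big(\frac{\omega^k}{2^kk!}\Big)^2 .
\end{equation}

We count sumsets through their linear relations, as in \cite{Green}. Enumerate $A$ and
$B$, translated so that $a_1=0$. The tuple $(a_1,\dots,a_k,b_1,\dots,b_k)$ lies in the
space
\[
H=\{(x,y)\in\R^k\times\R^k:\ x_1=0,\ \ x_i+y_j=x_{i'}+y_{j'}
\text{ whenever }a_i+b_j=a_{i'}+b_{j'}\}.
\]
This space has dimension $D$. Within $\{x_1=0\}$ it is cut out by $2k-1-D$ equations,
each chosen from at most $k^4$ possibilities. A point of $H$ is determined by $D$
suitable coordinates, and also by $D$ suitable sums $x_i+y_j$. We bound in turn the
probability that $S$ contains a sumset from each of four classes.

\medskip\noindent
\emph{Pairs with $2m>(D+1+r)k$.}
At most $k^{8k}n^D$ sumsets in $[n]$ come from pairs of rank $D$. Since
$\omega\le ke^{\lambda/4}$ and $D<2k$, the probability is at most
\[
\sum_{D<2k}k^{8k}\omega^D\delta^{(1+r)k/2}\ \le\ 2k\cdot k^{10k}\delta^{rk/2}
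\ \le\ \delta^{k/2}=n^{-1+o(1)} .
\]
All other pairs satisfy one of the alternatives in Lemma \ref{stab}.

\medskip\noindent
\emph{Alternative (a).}
Apply Proposition \ref{cover} with $s=t=k$ and $\eta=1/(100r)$. The sumset contains a
member of $\mathcal F$ of size $f\le5rk$, and then $4\eta\cdot2f/k\le0.4$. The
probability is at most
\[
\sum_{f\le5rk}n^{-0.6}\,\omega^{2f/k}\exp\big(O(\Lambda^8r^{3/2}k^{1/2})\big)
=n^{-0.6+o(1)},
\]
because $r^{3/2}k^{1/2}\le(\ln n)^{0.9+o(1)}$.

\medskip\noindent
\emph{Alternative (b).}
Put $p=k-62r$ and translate so that $\min A_1=0$. List $A_1$ as $a_1=0,a_2,\dots,a_p$ in
any of $(p-1)!$ orders. Let $\hat b_i=v+\sigma\hat a_i$ for $i\le p$, and list the
remaining elements in increasing order. Then $H$ satisfies the $p-1$ independent
equations $y_i-y_1=\sigma x_i$, $2\le i\le p$, and at most $65r$ further equations are
needed to define it. So there are $k^{O(r)}$ choices for $H$.

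The coordinates $x_2,\dots,x_p$ are linearly independent on $H$, so we may include them
among $D$ coordinates that determine a point. The set
$A_1+\{b_1,\dots,b_p\}\subset[n]$ has diameter $2\max A_1$, so $a_2,\dots,a_p$ lie in
$[1,n/2]$. All other coordinates lie in $(-n,n]$. The number of sumsets for a given $D$
is therefore at most
\[
k^{O(r)}\,\frac{(n/2)^{p-1}(2n)^{D-p+1}}{(p-1)!}\ \le\ n^{o(1)}\,\frac{n^D}{2^kk!}.
\]
By (\ref{weights}) and $|D-k|\le3r$, the probability is at most
\[
n^{-1+o(1)}\frac{\omega^k}{2^kk!}=n^{-1+o(1)}(n\mu_k)^{1/2}\le n^{-1/2+o(1)} .
\]

\medskip\noindent
\emph{Alternative (c).}
Translate so that $a_1=\min A=0$. Each pair has $(k-1)!\,k!$ enumerations, and there are
$k^{O(r)}$ choices for $H$. Choose $l\in[k]$ with $(l-1)n/k\le\max A<ln/k$. Each of
$a_2,\dots,a_k$ has at most $ln/k$ possible values, and each $b_j$ has at most
$(k+1-l)n/k$. All but at most $6r$ of these coordinates are among the $D$ that determine
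the point. Given $H$ and $l$, the number of tuples is thus at most
\[
n^Dk^{6r+1}\Big(\frac{l(k+1-l)}{k^2}\Big)^k\ \le\ e^2\,n^Dk^{6r+1}4^{-k}.
\]
So there are at most $n^{o(1)}n^D/(2^kk!)^2$ sumsets for a given $D$. By
(\ref{weights}), the probability is at most $n^{o(1)}\mu_k=n^{-2u+o(1)}$.

Adding the four bounds proves the proposition. \qed

\section{Proof of Theorem \ref{unb}}\label{PUNB}

\noindent
{\bf Proof of part (a):}
Put $\ell=\ln n/\lambda$ and assume that $s\le t$. Every sumset contains sumsets with
smaller summands, so we may replace $s$ and $t$ by their minima with
$\lceil4\ell/\eps\rceil$. After this replacement,
\[
(1/s+1/t)\,\ell\le1-\eps/2,\qquad \ell<s\le t\le5s/\eps,\qquad
t=O\big((\ln n)^{3-\eps}\big).
\]
Apply Proposition \ref{cover} with $\beta=5/\eps$ and $\eta=\eps/16$. Then
$(1+4\eta)(1/s+1/t)\ln n\le(1-\eps/4)\lambda$. Since $1/t<\lambda/\ln n$, we also have
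\[
\min\{f^{1/2},(f/t)^2\}\ \le\ (f^{1/2})^{2/3}\big((f/t)^2\big)^{1/3}
=f\,t^{-2/3}\ \le\ \lambda f\,\frac{t^{1/3}}{\ln n}=o(\lambda f/\Lambda^8).
\]
For large $n$, the probability that $S$ contains a member of $\mathcal F$ is therefore
at most
\[
\frac1n\sum_{t/2\le f\le st}e^{-\eps\lambda f/8}\ \le\ \frac{t^2}n\,n^{-\eps/16}
\ \le\ \frac1n . \tag*{\qed}
\]

The lower bounds in both theorems use the following construction. Assume that
$st=n^{o(1)}$ and put $h=\lfloor n/2\rfloor$. Let
$\tau=(a_1,\dots,a_s;b_1,\dots,b_t)$, where $a_1=1$ and the other entries are independent
and uniform on $[h]$. Put $F_\tau=\{a_i+b_j\}\subset[n]$. Call $\tau$ \emph{generic} if
each equation
\begin{equation}\label{generic}
(a_{i_1}+b_{j_1})-(a_{i_2}+b_{j_2})=(a_{i_3}+b_{j_3})-(a_{i_4}+b_{j_4})
\end{equation}
that it satisfies is an identity in the variables. An equation (\ref{generic}) that is
not an identity involves a random entry with nonzero coefficient. Hence $\tau$ is generic
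with probability at least $1-(st)^4/h=1-o(1)$. For generic $\tau$ all $st$ sums are
distinct.

Given $\tau$ and an independent copy $\tau'$, consider the bipartite graph
\[
G=\{(i,j):a_i'+b_j'\in F_\tau\}.
\]
Let $|G|$ be its number of edges and $\rk G$ the number of edges in a maximal forest of
$G$. We write $\E'$ for expectation over $\tau'$.

\begin{lem}\label{second}
Assume that $st=n^{o(1)}$.
\begin{enumerate}
\item[(i)] If $\E'[\delta^{-|G|}I\{\tau'\text{ generic}\}]\le1+o(1)$ uniformly over
generic $\tau$, then $S$ contains an $s\times t$ sumset with high probability.
\item[(ii)] If $g=g(n)>0$ and $\delta^{-g}\le n^{1-c}$ for a constant $c>0$, then
$\E'[\delta^{-|G|}I\{|G|\le g\rk G\}]\le1+o(1)$ uniformly in $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the conditional probability, given $S$, that $\tau$ is generic and
$F_\tau\subset S$. Then $\E Z=(1-o(1))\delta^{st}$. For generic $\tau$ and $\tau'$ we
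have $|F_\tau\cup F_{\tau'}|=2st-|G|$, so the hypothesis of (i) gives
$\E Z^2\le(1+o(1))\delta^{2st}$. Thus $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\to1$.

For (ii), fix a forest with $j$ edges. Root each component, using the vertex of $a_1'$
as the root of its component, and reveal the entries of $\tau'$ outwards from the roots.
For the forest to lie in $G$, each non-root entry must take one of at most $st$ values.
This has probability at most $(st/h)^j$, and there are at most $(st)^j$ forests. The
expectation in (ii) is therefore at most
\[
\sum_{j\ge0}\big((st)^2\delta^{-g}/h\big)^j=1+o(1).\qedhere
\]
\end{proof}

\noindent
{\bf Proof of part (b):}
Put $g=st/(s+t-1)$. By symmetry, each edge of $K_{s,t}$ lies in a uniformly random
spanning tree with probability $1/g$. Such a tree shares at most $\rk G$ edges with $G$,
so $|G|\le g\rk G$ always. The hypothesis says that $\delta^{-g}\le n^{1/(1+\eps)}$, and
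Lemma \ref{second} applies. \qed

\section{Proof of Theorem \ref{main}}\label{PMAIN}

The upper bound is Proposition \ref{upper} with $k=\lfloor\kappa+\eps\rfloor+1$.

For the lower bound let $s=t=k=\lfloor\kappa-\eps\rfloor$. By Lemma \ref{mu},
\[
\mu_k\to\infty,\qquad\delta^k=n^{-2+o(1)} .
\]
Fix a generic $\tau$, with sets of entries $A$ and $B$. We verify the hypothesis of
Lemma \ref{second}(i), separating the cases by the size of $G$.

\medskip\noindent
\emph{Small overlap: $|G|\le0.99k^2$.}
If $G$ has an edge, glue its nontrivial components at single vertices to obtain a
connected bipartite graph on $\rk G+1$ vertices. This shows that
$|G|\le(\rk G+1)^2/4$. For large $k$ it follows that
\[
\frac{|G|}{\rk G}\ \le\ \frac{|G|}{2|G|^{1/2}-1}\ \le\ \frac{|G|^{1/2}+1}2
\ \le\ 0.499k .
\]
Since $\delta^{-0.499k}=n^{0.998+o(1)}$, Lemma \ref{second}(ii) shows that this case
contributes at most $1+o(1)$.

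\medskip\noindent
\emph{Large overlap: $|G|>0.99k^2$.}
Genericity of $\tau$ has two consequences.
\begin{itemize}
\item A nonzero integer with at least two representations as a difference of elements of
$F_\tau$ lies in $A-A$ or in $B-B$.
\item For distinct $a,\tilde a\in A$, the only such representations of $a-\tilde a$ are
$(a+b)-(\tilde a+b)$ with $b\in B$. The same holds with $A$ and $B$ interchanged.
\end{itemize}
Let $\tau'$ be generic, with sets of entries $A'$ and $B'$. More than half of the
elements of $A'$ have degree at least $0.98k$ in $G$. Two of them, $a'$ and $\tilde a'$,
have at least $0.96k$ common neighbours. After interchanging $A$ and $B$ if necessary, we
therefore have $a'-\tilde a'=a-\tilde a$ with $a,\tilde a\in A$, and $a'+b'\in a+B$ for
every common neighbour $b'$. Translate $A'$ and $B'$ in opposite directions so that
$a'=a$. Then $A\cap A'\ne\emptyset$ and $|B\cap B'|\ge0.96k$.

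Put $i=|A'\setminus A|$ and $j=|B'\setminus B|$. By the second consequence of
genericity, an element of $A'$ with two neighbours in $B\cap B'$ belongs to $A$.
Likewise, an element of $B'$ with two neighbours in $A\cap A'$ belongs to $B$. Hence
\[
0.01k^2\ >\ k^2-|G|\ \ge\ i(k-j-1)+j(k-i-1).
\]
As $j\le0.04k$, this gives $i\le0.02k$ for large $k$, and then
\[
k^2-|G|\ \ge\ 0.9k\,(i+j).
\]

The translated sets $A'$ and $B'$ lie in $(-n,n)$, because $A'+B'\subset[n]$ and each of
them meets $[h]$. For given $i$ and $j$ there are thus at most $(2kn)^{i+j}$ choices for
$(A',B')$. Each choice comes from at most $(k!)^2$ tuples $\tau'$, since the translation
is fixed by the ordering and the condition $a_1'=1$. Allowing a factor $2$ for the
interchange, the contribution of large overlaps is at most
\[
\frac{2(k!)^2}{h^{2k-1}\delta^{k^2}}\sum_{i,j\ge0}\big(2kn\,\delta^{0.9k}\big)^{i+j}
=O(1/\mu_k)=o(1),
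\]
where we used $2kn\,\delta^{0.9k}=n^{-0.8+o(1)}$.

Both estimates are uniform in $\tau$. Lemma \ref{second}(i) now gives $K(S)\ge k$ with
high probability. \qed

\end{document}
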